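\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\Rcal{\mathcal R}
\newcommand\Agot{\mathfrak A}
\newcommand\Sgot{\mathfrak S}
\newcommand\wt{\widetilde}
\newcommand\wh{\widehat}
\newcommand\dbar{\overline\partial}
\newcommand\eps{\epsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ord}{ord}

\title[Carleman approximation on arbitrary closed sets]{Carleman approximation by minimal surfaces and null curves on arbitrary closed sets}
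\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E$ be a proper closed subset of an open Riemann surface. We determine when every continuous map $E\to\R^n$, $n\ge3$, that is conformal and harmonic in the interior can be approximated in the Carleman sense by globally defined minimal surfaces. This happens exactly when $E$ is a Carleman set for holomorphic functions. No regularity of $E$, or of the map at the boundary, is assumed. The approximating surfaces are immersed for $n\ge4$ and may have branch points for $n=3$. The same holds for null curves.

The same conditions are necessary even for uniform approximation. Consequently Mergelyan's theorem holds for minimal surfaces on every compact set without holes, while Arakelian's theorem fails.
\end{abstract}

\maketitle

\section{Introduction}

Carleman proved in 1927 that a continuous function on $\R$ can be approximated by entire functions with an error that decays at any prescribed rate. The sets that can take the place of $\R$ were found by Nersesyan \cite{Ne} in the plane and by Boivin \cite{Bo} on open Riemann surfaces. A \emph{hole} of a closed set is a relatively compact component of its complement. A proper closed subset $E$ of an open Riemann surface $\Rcal$ is a Carleman set for holomorphic functions if and only if the following hold.
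\begin{enumerate}
\item[(H1)] $E$ has no holes.
\item[(H2)] For each compact $K$, the union of the holes of $E\cup K$ is relatively compact.
\item[(G)] For each compact $K$, the union of the components of the interior $\mathring E$ that meet $K$ is relatively compact.
\end{enumerate}
Castro-Infantes and Chenoweth \cite{CC} proved a Carleman theorem for minimal surfaces and directed holomorphic curves. Their sets satisfy (H1) and (H2) and are \emph{admissible}, that is, locally finite unions of disjoint smoothly bounded compact domains and smooth arcs. In this paper we find all sets on which such a theorem holds for minimal surfaces and null curves.

We treat the two cases together. Let $\Agot=\{z\in\C^n: z_1^2+\dots+z_n^2=0\}$, $n\ge3$. Let either $V=\R^n$ and $\pi=\Re$, or $V=\C^n$ and $\pi=\mathrm{id}$. A map $X$ from a Riemann surface to $V$ is \emph{minimal} if $dX=\pi\phi$ for a holomorphic $1$-form $\phi$ with values in $\Agot$. Thus $X$ is a conformal harmonic map in the first case and a null curve in the second. Constants and branch points are allowed, and $X$ is an immersion when $\phi$ has no zeros.

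\begin{theorem}[Carleman theorem on arbitrary closed sets]\label{th:main}
Let $E\ne\Rcal$ be a closed subset of an open Riemann surface $\Rcal$, and let $n\ge3$. The following are equivalent.
\begin{enumerate}[\rm (a)]
\item For every continuous $X\colon E\to V$ that is minimal on $\mathring E$, and every continuous $\eps\colon E\to(0,\infty)$, there is a nonconstant minimal map $\wt X\colon\Rcal\to V$ with
\[
|\wt X(p)-X(p)|<\eps(p),\qquad p\in E.
\]
\item The same holds for constant functions $\eps$.
\item $E$ satisfies {\rm (H1)}, {\rm (H2)} and {\rm (G)}.
\end{enumerate}
If these hold and $n\ge4$, then $\wt X$ can be chosen to be an immersion.
\end{theorem}

The compact case is a Mergelyan theorem for every compact set without holes (Corollary \ref{co:mergelyan}). The implication (b)$\Rightarrow$(c) has no counterpart for holomorphic functions: by Arakelian's theorem, (H1) and (H2) suffice for uniform approximation in the plane. For minimal surfaces even a bounded error is impossible without (G).

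\begin{theorem}[Failure of Arakelian's theorem]\label{th:rigid}
Let $E\subset\Rcal$ be a closed set that does not satisfy {\rm (G)}, and let $p_0\in\Rcal\setminus E$. For every $n\ge3$ there is an immersed null curve $F\colon\Rcal\setminus\{p_0\}\to\C^n$ such that $\wt X-\Re F$ is unbounded on $E$ for every conformal harmonic map $\wt X\colon\Rcal\to\R^n$.
\end{theorem}

We do not know whether immersed data can always be approximated by immersions when $n=3$. Our construction creates simple branch points, and in dimension three these persist under small perturbations. We do obtain immersions on the semi-admissible sets of U\v cakar \cite{U}, and there the result also covers the cones considered in \cite{CC}. Let $\Sgot\subset\C^n$ be an irreducible closed conical subvariety, contained in no hyperplane, such that $\Sgot\setminus\{0\}$ is an Oka manifold. An \emph{$\Sgot$-immersion} is a holomorphic map whose derivative lies in $\Sgot\setminus\{0\}$.

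\begin{theorem}\label{th:semi}
Let $E\subset\Rcal$ be closed and satisfy {\rm (H1)} and {\rm (H2)}. Let $H\subset E$ be the union of a locally finite family of disjoint compact sets, with $E\setminus H$ nowhere dense. Let $X\colon E\to\R^n$, $n\ge3$, be continuous and agree near $H$ with a conformal minimal immersion of a neighbourhood of $H$. Then $X$ can be approximated in the Carleman sense by conformal minimal immersions $\Rcal\to\R^n$. The same holds for $\Sgot$-immersions.
\end{theorem}

Unlike \cite{CC}, we do not address flux, interpolation, injectivity, completeness or properness.

The Runge and Mergelyan theorems for minimal surfaces and directed curves go back to Alarc\'on and L\'opez \cite{AL} and Alarc\'on and Forstneri\v c \cite{AF}; see the monograph \cite{AFL}. These results, and the Carleman theorems in \cite{CC} and \cite[\S3.8]{AFL}, concern admissible sets. U\v cakar \cite{U} treated noncritical functions on semi-admissible sets, and the proof of Theorem \ref{th:semi} follows his scheme. Forstneri\v c \cite{Fo} proved Mergelyan's theorem on arbitrary compact sets without holes for maps to Oka manifolds, and Arakelian's theorem for maps to compact homogeneous manifolds. Those results cannot simply be applied to the derivative of $X$. The derivative need not be bounded, and paths in $E$ along which to integrate it may be arbitrarily long or may not exist.

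We therefore never integrate on $E$. On a compact set we approximate $X$ by a composition $Y\circ\Psi$, where $Y$ is minimal on an auxiliary Riemann surface and $\Psi$ is holomorphic. Near the boundary $X$ varies slowly in the sense of BMO, and \S\ref{sec:graphs} shows that such maps nearly factor through graphs. In \S\ref{sec:models} we attach graphs to the components of the interior, with estimates that are uniform in the number of attaching points. The global construction is in \S\ref{sec:carleman} and the converse in \S\ref{sec:necessity}.

Several ingredients are borrowed. Periods are controlled by sprays as in \cite{AF}. The high frequency perturbations of \S\ref{sec:models} are inspired by the Riemann--Hilbert method of \cite{ADFL}. The layers of \S\ref{sec:graphs} resemble the decomposition of planar graphs in \cite{KPR}. The proof of Theorem \ref{th:rigid} combines a rigidity argument with the idea behind Gauthier's proof \cite{Gau} that Carleman sets satisfy (G).

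\section{Preliminaries}\label{sec:prelim}

We write $bA$ for the boundary of $A$ and fix a Riemannian metric on each surface. A compact set without holes is \emph{Runge}. By Bishop's theorem \cite{Bi1}, a continuous function on a Runge set that is holomorphic in the interior is a uniform limit of global holomorphic functions. We regard open Riemann surfaces as closed submanifolds of $\C^3$, and $\Pi$ denotes a holomorphic retraction of a neighbourhood onto the surface. On a relatively compact domain, a Cauchy integral solves the $\dbar$-equation boundedly from $L^3$ to continuous functions. See \cite{FFW} for these facts.

Let $K$ be Runge and contained in the interior of a smoothly bounded Runge domain $M$. A cycle in $\mathring K$ that bounds in $M$ bounds in $\mathring K$, because the multiplicity of the bounding chain vanishes off $K$. Hence the components of $\mathring K$ have finite topology, and all but finitely many are discs. They have no punctures. Each is therefore a \emph{bordered Riemann surface}, that is, conformally the interior of a compact surface with smooth boundary.

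\subsection{Null forms and their periods}

Put $m=n-2$. We use linear coordinates $(x,z,y)\in\C\times\C^m\times\C$ in which $\Agot=\{xy+z\cdot z=0\}$, the dot being bilinear. For $v\in\C^m$ set
\[
\nu(v)=(1,v,-v\cdot v),\qquad T(v)(x,z,y)=(x,\ z+xv,\ y-2z\cdot v-x\,v\cdot v).
\]
The linear maps $T(v)$ preserve $\Agot$, and $T(v)\nu(v')=\nu(v+v')$. Fix $s_1,\dots,s_n$ such that the $\nu(s_i)$ form a basis of $\C^n$. Given a nonzero null form $\phi$, we may choose the coordinates so that $x\not\equiv0$; then $\phi=x\,\nu(z/x)$. We call $\phi$ \emph{flat} if $z/x$ is constant.

\begin{lemma}\label{lem:spray}
Let $\beta$ closed curves in an open Riemann surface have Runge union, and let $\phi$ be a continuous null form along them. Suppose that each curve has an arc, missed by the others, on which $\phi$ takes two independent values with $x\ne0$. Then there are global holomorphic maps $\alpha_\xi,v_\xi$, linear in $\xi\in\C^{n\beta}$, such that for $A_\xi=e^{\alpha_\xi}T(v_\xi)$ the map sending $\xi$ to the periods of $A_\xi\phi$ is biholomorphic near $0$.
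\end{lemma}

\begin{proof}
If $f\in\Agot$ has $x\neq0$, the differential of $(\alpha,v)\mapsto e^\alpha T(v)f$ at $0$ maps onto the tangent hyperplane of $\Agot$ at $f$. Two distinct hyperplanes span $\C^n$. Take continuous $\alpha_\xi,v_\xi$ concentrated near the given points and apply Bishop's theorem.
\end{proof}

A flat form $\phi=x\,\nu(v_0)$ on a bordered surface can be made nonflat without changing its periods. Indeed, on a basis of cycles the conditions $\oint hx=\oint h^2x=0$ are finitely many homogeneous equations. They have a nonconstant solution $h$ that is holomorphic across the boundary. For small $t\neq0$ we replace $\phi$ by
\begin{equation}\label{eq:nonflat}
T\big((th,0,\dots,0)\big)\phi .
\end{equation}

The next lemma is known for immersions \cite{AFL}. We include a proof that allows branch points.

\begin{lemma}\label{lem:runge}
Let $S$ be a Runge set that is the union of a compact bordered surface $\Sigma$, possibly disconnected, and a finite piecewise smooth graph. Let $Y\colon S\to V$ be continuous, and minimal near $\Sigma$. For any compact $M\supset S$, the map $Y$ is a uniform limit on $S$ of nonconstant minimal maps defined near $M$. If $n\ge4$, these can be taken to be immersions.
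\end{lemma}

\begin{proof}
Enlarging $M$ and adding arcs to $S$, we may assume that $M$ is a smoothly bounded connected Runge domain that deformation retracts onto $S$. By a small perturbation, the form $\phi$ of $Y$ is nonzero and nonflat on each component of $\Sigma$.

Choose a global holomorphic form $x_1$ whose zeros are those of $x$ in $\Sigma$, and a global meromorphic map $v_1$ whose principal parts are those of $z/x$ in $\Sigma$. Then $\phi_1=x_1\nu(v_1)$ is holomorphic, and $\phi=aT(v)\phi_1$ near $\Sigma$ with $a,v$ holomorphic.

Extend $a,v$ continuously to the graph as follows. Divide it into short arcs. On each, let $v_1+v=s_i$ on $n$ disjoint intervals, and choose $a$, essentially supported on these intervals, so that the integral of $\pi(aT(v)\phi_1)$ is the increment of $Y$. This can be done so that the primitive stays close to $Y$ and Lemma \ref{lem:spray} applies. Approximate $a,v$ by Bishop's theorem, restore the periods by Lemma \ref{lem:spray}, and integrate.

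Now let $n\ge4$. Write the resulting form near $M$ as $B\cdot(x_0,z_0,y_0)$, where $B$ is a function and the second factor has no zeros. Choose coordinates with $x_0\ne0$ at the zeros of $B$, and take $0\ne e\in\C^m$ with $e\cdot e=0$. Adding a small nonzero multiple of $(0,x_0e,-2z_0\cdot e)$ gives a null form without zeros on $M$. Restore the periods once more.
\end{proof}

\subsection{Oscillation along Brownian paths}

Let $O$ be a relatively compact open set in an open Riemann surface, and let $\varphi\colon O\to\R^d$ be bounded and continuous. Let $\gamma$ be Brownian motion from $p$, run until it leaves $O$, and set
\[
\osc\varphi(p)=\mathbb E_p\big[\diam\varphi(\gamma)\big].
\]
This is a conformally invariant seminorm in $\varphi$, and it decreases when $O$ shrinks. We say that $\varphi$ is \emph{VO} (of vanishing oscillation) if $\{\osc\varphi\ge\eta\}$ is relatively compact in $O$ for all $\eta>0$. We use three standard facts.
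\begin{enumerate}
\item[(O1)] If $|\varphi|\le\eta$ on a compact $Q\subset O$, then $\osc\varphi\le2\eta+\sup_{bQ}\osc\varphi$ on $Q$. This is the strong Markov property.
\item[(O2)] If $\varphi$ is harmonic with boundary values $\varphi^*$, then $\osc\varphi(p)\le4(\mathbb E_p|\varphi^*-\varphi(p)|^2)^{1/2}$ by Doob's inequality. Also $|d\varphi(p)|\dist(p,bO)\le C\osc\varphi(p)$.
\item[(O3)] If $K$ is Runge, every continuous map on $K$ is VO on $\mathring K$, by Beurling's estimate. If $bO$ is smooth, then $\diam\gamma>k\dist(p,bO)$ with probability at most $C/k$.
\end{enumerate}
Define the pseudometric
\[
\rho_\varphi(p,q)=\inf\{\diam\varphi(\gamma):\gamma\text{ is a path from $p$ to $q$}\}.
\]
If a map $u$ is $L$-Lipschitz with respect to $\rho_\varphi$, then $\osc u\le L\osc\varphi$.

\begin{lemma}\label{lem:average}
Let $K$ be Runge, and let $\psi$ be bounded, harmonic and VO on $\mathring K$. Assume that $\psi$ is holomorphic or that $K$ is a smoothly bounded domain. Given $\eta>0$ and a compact $Q\subset\mathring K$, there is a continuous $g$ on $K$, harmonic on $\mathring K$, with $|g-\psi|<\eta$ on $Q$ and $\osc(g-\psi)<\eta$ on $\mathring K$.
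\end{lemma}

\begin{proof}
First, $\psi$ is a bounded pointwise limit of functions continuous on $K$ and harmonic on $\mathring K$. In the smooth case, use Poisson integrals. In the holomorphic case, cover $K$ by closed coordinate discs $D_j$ with a partition of unity $\chi_j$. Each $K\cap D_j$ has connected complement in the plane. By the Farrell--Rubel--Shields theorem \cite[Ch.~VI]{Gam} there are polynomials $P_{j,l}$, bounded by $\sup|\psi|$ on $K\cap D_j$, that converge to $\psi$ in its interior. On $\mathring K$ the forms $\dbar\sum_j\chi_jP_{j,l}$ tend to $0$ boundedly, so uniformly small corrections make these sums holomorphic there.

By Mazur's theorem, convex combinations converge to $\psi$ in $L^2$ of harmonic measure on any finite number of components. By (O2), they satisfy the two required estimates on any given compact subset of $\mathring K$. Choose such functions $g_l$, uniformly bounded, and compact sets $Q\subset Q_1\subset Q_2\subset\cdots$ in turn, so that
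\begin{itemize}
\item $\osc\psi<\eta/4$ off $Q_1$;
\item $|g_l-\psi|+\osc(g_l-\psi)<\eta/2$ on $Q_l$;
\item $\osc g_l<\eta/4$ off $Q_{l+1}$.
\end{itemize}
At each point, $\osc(g_l-\psi)<\eta/2$ for all but at most one $l$. Take $g=(g_1+\dots+g_k)/k$ with $k$ large.
\end{proof}

The following is a form of the Nehari--Fefferman estimate for the distance to $H^\infty$.

\begin{lemma}\label{lem:nehari}
{\rm (a)} Let $K$ be a Runge subset of a compact set $M$. Let $u$ be continuous on $K$, let $h_0$ be bounded and holomorphic on $\mathring K$, and suppose $\osc(u-h_0)\le\eta$ on $\mathring K$, where $\eta>0$. Then some $h$ holomorphic near $K$ satisfies $|h-u|\le C_M\eta$ on $K$.

{\rm (b)} Let $u$ be bounded, continuous and VO on a bordered Riemann surface $U$, with $\osc u\le\eta$. Then some holomorphic VO function $h$ on $U$ satisfies $|h-u|\le C_U\eta$.
\end{lemma}

\begin{proof}
(a) Cover $M$ by closed coordinate discs $D_j$, and let $L=K\cap D_j$. We use Bishop's description of the measures $\mu$ on $bL$ that annihilate the polynomials \cite{Bi2}, \cite[Ch.~II and VI]{Gam}. Such a measure is a sum $\sum\mu_\Omega$ over the components $\Omega$ of $\mathring L$. Here $\mu_\Omega$ is the image of a function $k_\Omega\in H^1_0$ under the boundary values of the Riemann map, and $\|\mu\|=\sum\|k_\Omega\|_1$.

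Pulled back to the circle, the boundary values of $u-h_0$ on $\Omega$ have BMO norm at most $C\eta$. Fefferman's inequality \cite[Ch.~VI]{Gar} gives $|\int u\,d\mu|\le C\eta\|\mu\|$. Hence some polynomial $P_j$ is within $C\eta$ of $u$ on $bL$. In $\mathring L$, the function $u-P_j=(u-h_0)+(h_0-P_j)$ is within $\eta$ of the mean of its boundary values, so the estimate holds on $L$. For a fixed partition of unity, $\dbar\sum\chi_jP_j=O(\eta)$ near $K$, and a Cauchy integral corrects this sum. This is Sakai's patching argument; see \cite{FFW}.

(b) Solving the Dirichlet problem for $u$ on an exhaustion of $U$ and passing to a limit gives a harmonic $H$ with $|H-u|\le\osc u$. Then $H$ is VO and $\osc H\le3\eta$. Put $g_0=0$. By Lemma \ref{lem:average} there are harmonic $g_k$, $k\ge 1$, continuous on $\overline U$, with $\osc(g_k-H)\le2^{-k}\eta$. By (a), $g_k-g_{k-1}$ is a holomorphic function plus a continuous function $e_k$ on $\overline U$ with $|e_k|\le C2^{-k}\eta$. Since $dg_k\to dH$ by (O2), the function $h=H-\sum e_k$ is holomorphic. It is VO by (O3).
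\end{proof}

\section{Approximation by maps into graphs}\label{sec:graphs}

The main point of this section is topological.

\begin{lemma}\label{lem:band}
Let $W$ be an open orientable surface whose first Betti number is at most $\beta$. Let $\varphi\colon W\to\R^d$ be continuous, $\rho=\rho_\varphi$, $A\subset W$ path connected, and $t>0$. Suppose that each point with $\rho(\cdot,A)=t/4$ is the origin of a divergent path whose $\varphi$-image has diameter less than $t/4$. Then every path $\gamma$ in $\{t/2\le\rho(\cdot,A)<2t\}$ satisfies
\[
\diam\varphi(\gamma)\le10(\beta+1)t.
\]
\end{lemma}

\begin{proof}
Otherwise $\gamma$ contains points $p_0,\dots,p_{\beta+1}$ whose $\varphi$-values are at least $10t$ apart. Join $A$ to $p_j$ by a path $\alpha_j$ with $\diam\varphi(\alpha_j)<2t$. For $1\le j\le\beta+1$, let $\lambda_j$ be the loop made of $\alpha_0$, a part of $\gamma$, the reverse of $\alpha_j$, and a path in $A$. Some nontrivial integer combination $c=\sum k_j\lambda_j$ bounds in $W$. Fix $l$ with $k_l\ne0$ and consider
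\[
\Theta=\big(\rho(\cdot,A)-t/4,\ \rho(\cdot,\alpha_l)-t/4\big).
\]
Its first component is negative on $A$ and positive on $\gamma$. Its second is negative on $\alpha_l$ and positive on the other $\alpha_j$. So $\Theta$ has winding number $\pm1$ along $\lambda_l$ and $0$ along the other loops, hence $\pm k_l$ along $c$.

A zero of $\Theta$ has $\rho$-distance at least $t/4$ from all these loops. By hypothesis it can be joined to infinity without meeting them, so a chain bounded by $c$ has multiplicity $0$ there. Thus $c$ bounds in $W\setminus\Theta^{-1}(0)$, and the winding number along $c$ is $0$. This is a contradiction.
\end{proof}

We now describe the graphs. Given $\eps,R>0$, take a finite $\eps$-dense set of \emph{vertices}, containing $0$, in the ball $\{|v|\le R\}\subset V$. Take one closed disc for each vertex, and join the discs of $v,v'$ by an arc $e$ whenever $|v-v'|\le4\eps$. We realize the result as a compact admissible set $\Gamma$ in an open Riemann surface that is a regular neighbourhood of it.

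For each arc write $v'-v=\sum_ic^0_{e,i}\nu(s_i)$. Choose disjoint subarcs $I_{e,i}\subset e$ and continuous nonnegative $1$-forms $\vartheta^0_{e,i}$ supported on them, each with integral $1$. Define $P\colon\Gamma\to V$ to be $v$ on the disc of $v$, with
\[
dP=\pi\sum_ic^0_{e,i}\,\nu(s_i)\,\vartheta^0_{e,i}\quad\text{on }e.
\]
Then $\diam P(e)\le C\eps$, where $C$ depends only on $n$. We call $(\Gamma,P)$ a \emph{grid} of mesh $\eps$ and radius $R$.

\begin{lemma}\label{lem:tree}
Let $U$ be a bordered Riemann surface with first Betti number $\beta$, and put $t=\eps/(10(\beta+1))$. Let $D\colon U\to V$ be continuous with $|D|\le R$. Let $Q\subset U$ be compact and path connected, and let $o$ be a vertex. Suppose that $|D-o|\le\eps$ on $Q$ and $\osc D<t/4$ off $Q$. Then there is $u\colon U\to\Gamma$ such that
\begin{enumerate}[\rm (i)]
\item $|P\circ u-D|\le C\eps$;
\item $u$ is the centre of the disc of $o$ where $\rho_D(\cdot,Q)\le t/2$;
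\item $u$ is Lipschitz for $\rho_D$, with a constant depending only on $\Gamma$ and $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\rho=\rho_D$. Let $A_0=Q$ and $A_{j+1}=\{\rho(\cdot,A_j)<t\}$. These sets are path connected and exhaust $U$. Set
\[
\ell=\sum_{j\ge0}\min\{1,\rho(\cdot,A_j)/t\}.
\]
Then $|\ell(p)-\ell(q)|\le3\rho(p,q)/t$ whenever $\rho(p,q)<t$.

For $j\ge1$, the open set $B_j=\{j-\frac12<\ell<j+1\}$ lies in $\{t/2\le\rho(\cdot,A_{j-1})<2t\}$. Brownian paths supply the divergent paths required by Lemma \ref{lem:band}. So $D$ has diameter at most $\eps$ on each component of $B_j$. Assign to each component a vertex that is within $2\eps$ of $D$ on it, and assign $o$ to $B_0=\{\ell<1\}$. Components that meet receive equal or adjacent vertices.

Where $j-\frac16\le\ell\le j+\frac23$, let $u$ be the centre of the disc assigned to the component of $B_j$. As $\ell$ increases from $j-\frac13$ to $j-\frac16$, let $u$ move at constant speed from the centre given by $B_{j-1}$ to the one given by $B_j$, along the arc between their discs. Then (i) and (ii) are clear. Along a path on which $D$ has diameter less than $t/100$, the map $u$ is a single Lipschitz function of $\ell$. As $\Gamma$ is bounded, (iii) follows.
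\end{proof}

\section{Factorization through bordered surfaces}\label{sec:models}

\begin{definition}\label{def:model}
Let $U$ be a bordered Riemann surface. An \emph{$\eps$-model} of $X\colon U\to V$ consists of a compact bordered Riemann surface $\Sigma$, a minimal map $Y$ near $\Sigma$, and a holomorphic VO map $\psi\colon U\to\Sigma$ such that
\begin{enumerate}[\rm (i)]
\item $|Y\circ\psi-X|\le\eps$ on $U$;
\item for all $p$ outside a compact subset of $U$, the point $\psi(p)$ is joined to $b\Sigma$ by a path whose $Y$-image has diameter at most $\eps$.
\end{enumerate}
\end{definition}

Maps of small oscillation on the disc all have models on one surface, whether or not they are minimal.

\begin{lemma}\label{lem:small}
Given $\eps,R>0$, there are $(\Sigma,Y)$ and $\eta_0>0$ with the following property. Every continuous VO map $X$ on the disc with $|X|\le R$ and $\osc X\le\eta_0$ has an $\eps$-model on $(\Sigma,Y)$.
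\end{lemma}

\begin{proof}
Take a grid of mesh $\eps/C$ with $C$ large. Let $Y$ approximate $P$ by Lemma \ref{lem:runge}, and let $\Sigma$ be a thin regular neighbourhood of $\Gamma$. Condition (ii) then holds at every point of $\Sigma$. Apply Lemma \ref{lem:tree} with $D=X$ and $Q$ a point. The resulting $u$ is VO with $\osc u\le L\eta_0$, where $L$ does not depend on $X$. For small $\eta_0$, take $h$ from Lemma \ref{lem:nehari}(b) and put $\psi=\Pi\circ h$.
\end{proof}

In general we shall dilate $X$ and attach a grid at many points near the boundary. For this the derivative must be bounded below at those points, uniformly in their number. The next lemma arranges this.

Let $w_1,\dots,w_N$ be the solutions of $w^N=2$, and let $k_N(w)=N^{-1}\sum_{l<N}w^l$. By Parseval's identity, $\sum_j|k_N(w/w_j)|^2\le7$ on $\{|w|^N\le5\}$. Hence
\begin{equation}\label{eq:interp}
(a_j)\longmapsto\sum_ja_j\,k_N(w/w_j)^2
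\end{equation}
interpolates the values $a_j$ at the $w_j$, with a bound on this disc that is independent of $N$.

\begin{lemma}\label{lem:seed}
For each small $\eps>0$ there is $c>0$ such that the following holds for all $N$. Let $f$ be a holomorphic map from a neighbourhood of $\{|w|^N\le5\}$ to $\Agot$, with $|f|\le\eps$ and $x(f(w_j))\ne0$ for all $j$. Then there is a holomorphic map $g$ from a neighbourhood of $\{|w|^N\le4\}$ to $\Agot$ such that
\[
|g-f|\le C\eps|w|^N,\qquad |x(g(w_j))|\ge c\quad(j=1,\dots,N).
\]
Here $C$ depends only on $n$.
\end{lemma}

\begin{proof}
All discs below are centred at $0$ and lie between the two discs in the statement. We shrink them slightly whenever this is needed to avoid zeros on the boundary.

\emph{One step.} Suppose that $f=(x,z,y)$ has no zeros near a closed disc $\Delta$, that $|f|\le1$, and that $|x(w_j)|\ge\mu>0$ for all $j$. Consider the module $\mathcal L=\mathcal O^m+\mathcal O\cdot z/x$ of meromorphic maps near $\Delta$. Since $z\cdot z=-xy$, the quantities $xv$, $z\cdot v$ and $x\,v\cdot v'$ are holomorphic for $v,v'\in\mathcal L$.

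The module is free; let the columns of $\Phi$ be a basis. Then $\det\Phi$ has no zeros, and at a zero of $x$ it has a pole of order $\ord x-\min\{\ord x,\ord z\}$. This order is at least $\frac12\ord x$. Indeed, if $z$ also vanishes there, then $y$ does not, so $\ord x\ge2\ord z$.

A positive definite real analytic matrix function on $b\Delta$ equals $A^*A$ for some $A$ that is holomorphic and invertible near $\Delta$ (see \cite{WM}). We may therefore choose $\Phi$ so that
\[
|x|\,|\Phi a|^2+|z\cdot\Phi a|^2=|a|^2\quad\text{on $b\Delta$, for all }a\in\C^m.
\]
By the maximum principle, $x\Phi$, $z^T\Phi$ and the symmetric matrix $G=x\Phi^T\Phi$ have norm at most $1$ on $\Delta$. The function
\[
x^{m-1}/\det G=1/\big(x(\det\Phi)^2\big)
\]
is holomorphic, and on $b\Delta$ its modulus is $|x|^{m-2}(|x|+|z|^2)\le2$. (For $m=1$ use $|z|^2=|xy|$.) Hence $\|G\|\ge\frac12|x|^{1-1/m}$ on $\Delta$.

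For a holomorphic $\C^m$-valued map $a$, consider the holomorphic null map
\[
\wt f=T(\Phi a)f=(x,\ z+x\Phi a,\ y-2z\cdot\Phi a-a\cdot Ga).
\]
Let $0<t\le1$. Choose unit vectors $e_j$ with $|e_j\cdot G(w_j)e_j|=\|G(w_j)\|$. Taking a second difference shows that one of the values $a(w_j)\in\{0,\pm te_j\}$ gives $|y(\wt f(w_j))|\ge t^2\|G(w_j)\|/2$. By \eqref{eq:interp} we can realize these values with $|a|\le Ct|w|^N$.

The map $\wt f$ can vanish only at the finitely many zeros of $x$. After $a$ is multiplied by a generic constant close to $1$, it vanishes nowhere. We obtain
\[
|\wt f-f|\le Ct|w|^N,\qquad |y(\wt f(w_j))|\ge t^2\mu^{1-1/m}/8.
\]

\emph{Iteration.} Exchange $x$ and $y$ and repeat, for an even number $J$ of steps with $t_i=2^{i-J}\eps$, $i=1,\dots,J$. If initially $|f|\le\eps$, the total change is at most $C\eps|w|^N$, so the bound $|f|\le1$ persists. The final lower bound $\mu_J$ for $|x(w_j)|$ satisfies
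\[
\log\frac1{\mu_J}\le\Big(1-\frac1m\Big)^J\log\frac1\mu+\sum_{k\ge0}\Big(1-\frac1m\Big)^k\log\frac{8\cdot4^k}{\eps^2}.
\]
For $J$ large, $\mu_J$ is bounded below in terms of $\eps$ and $n$ alone.

\emph{Zeros.} In general write $f=Bf_0$, where $B$ is a finite Blaschke product and $f_0$ has no zeros. Let $g_0$ be obtained from $f_0$ as above. Put $g=(B+a)g_0$, where the scalar function $a$ satisfies $|a|\le C\eps|w|^N$ and $|B+a|\ge\eps$ at each $w_j$.
\end{proof}

\begin{proposition}\label{pr:model}
A bounded minimal VO map $X$ on a bordered Riemann surface $U$ has an $\eps$-model for every $\eps>0$.
\end{proposition}

\begin{proof}
It suffices to construct a $C\eps$-model for small $\eps$, with $C$ independent of $\eps$. We may assume that $X$ is nonconstant. We may also assume that its form $\phi$ is nonflat. Indeed, if $\phi$ is flat then $x$ has a bounded VO primitive. Integration by parts shows that \eqref{eq:nonflat} changes $X$ by a VO map of size $O(t)$.

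Let $\wh U$ be an open surface obtained by adding thin collars to $\overline U$, with a nowhere vanishing holomorphic form $\theta$. By Ahlfors' theorem \cite{Ah} there is a nonconstant holomorphic function $b$ on $\wh U$ with $|b|=1$ on $bU$. Near each boundary circle, $b=w^d$ in an annular coordinate $w$. For large $N$ put
\[
U_N=\{|b^N|\le4\},\qquad\Lambda_N=\{b^N=2\}.
\]
Let $X_N$ be the composition of $X$ with the radial retraction of $\wh U$ onto $\{|b|\le1-1/N\}$. By (O2), $|dX|=o(1/(1-|b|))$ near $bU$, so $X_N$ has Lipschitz constant $o(N)$.

\smallskip
\emph{Step 1: dilation.} In a collar write $\phi=f\,dw$, and fix a circular annulus in $U$ on which $x(f)\ne0$. There we have Laurent decompositions
\[
x(f)=w^ke^{\alpha_++\alpha_-},\qquad z(f)/x(f)=v_++v_-,
\]
where $\alpha_+,v_+$ extend inwards and $\alpha_-,v_-$ extend outwards. Put $A=w^ke^{\alpha_-}T(v_-)$. The map $f_1=A^{-1}f$ equals $e^{\alpha_+}\nu(v_+)$ on the annulus, so it extends to the unit disc.

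Choose a generic $r$ with $r^{dN}\in[\frac17,\frac16]$. For large $N$, Lemma \ref{lem:seed} applies to $N^{-1}rf_1(rw)$, with $dN$ in place of $N$. Call the result $N^{-1}g_1$. On a slightly smaller annulus, $Ag_1=e^\alpha T(v)f$ with $\alpha,v=O(1/N)$.

Do this at every end, and solve the additive Cousin problem for $(\alpha,v)$ on $\wh U$ with bounds $O(1/N)$. This glues $\phi$ and the forms $Ag_1dw$ into a holomorphic null form $\gamma$ on $U_N$. It satisfies $\gamma=\phi+O(1/N)$ on compact subsets of $U$, and
\begin{gather}
|\gamma/\theta|\le CN\ \text{ on }U_N,\qquad|x(\gamma/\theta)|\ge cN\ \text{ on }\Lambda_N,\label{eq:g1}\\
\gamma=\big(I+O(1/N)\big)\,rf(rw)\,dw+O(\eps N|b|^N)\,dw\quad\text{in the collars}.\label{eq:g2}
\end{gather}
Here $c>0$ depends on $\eps$ but not on $N$.

Let $A_\xi$ be given on $\wh U$ by Lemma \ref{lem:spray} for $\phi$ and a homology basis of $U$. Put $g=A_\xi\gamma/\theta$, with $\xi$ in a small fixed ball.

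\smallskip
\emph{Step 2: attaching grids.} Take a grid $(\Gamma,P)$ of mesh $\eps$ and radius $2\sup|X|$. Join the disc $\Delta=\{|\zeta|\le2\}$ to it by an arc, the \emph{stem}, from the point $2$ to the disc of the vertex $0$. Call the union $S$, and extend $P$ and the forms $\vartheta^0_k$, $k=(e,i)$, by zero. Choose continuous maps on $S$ as follows:
\begin{itemize}
\item $a^0=\zeta$ on $\Delta$, and $a^0=2$ elsewhere;
\item $\lambda^0=0$ on $\Delta$, and $\lambda^0=1$ on $\Gamma$;
\item $s^0=0$ on $\Delta$, and $s^0=s_i$ on $I_{e,i}$.
\end{itemize}
For small $\tau>0$, approximate these data within $\tau$ on $S$ by holomorphic $a,\lambda,s,\vartheta_k$, where $a,\lambda,s$ vanish at $0\in\Delta$. By the $\mathcal C^1$ Mergelyan theorem on admissible sets \cite{FFW}, we may also arrange that $|a'-1|\le\tau$ on $\Delta$ and that $\int|da|\le\tau$ along the stem and along each arc, prolonged to the centres of its discs. Let $\Sigma_0$ be a thin compact regular neighbourhood of $S$, and set
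\[
\Sigma=\{(p,\zeta)\in U_N\times\Sigma_0:\ b(p)^N=a(\zeta)\}.
\]
This is a compact bordered Riemann surface, since $da\neq0$ on $\Delta$ and $db\ne0$ near $bU$. Its part over $\Delta$ is a copy of a slight enlargement of $\overline U$. Over the rest of $S$ it has one sheet for each $p_j\in\Lambda_N$, and on that sheet $\dist(p,p_j)=O(\tau/N)$. In this step the constants may depend on $\eps$, but not on $\tau$, $N$ or $\xi$.

Bounded data on $\Lambda_N$ can be interpolated linearly by holomorphic functions on $U_N$, with bounds independent of $N$. To do so, use \eqref{eq:interp} in the variable $b$, and multiply the $j$th term by a uniformly bounded function that is $1$ at $p_j$ and $0$ at the other points of its $b$-fibre. Let $v$, $\kappa$ and $c_k$ interpolate, respectively, the values of $-z(g)/x(g)$, the values of $1/x(g)$, and unknown numbers $c_{k,j}$. By \eqref{eq:g1}, $v=O(1)$ and $\kappa=O(1/N)$. Define a holomorphic null form on $\Sigma$ by
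\[
\omega=T\big(s(\zeta)+\lambda(\zeta)v(p)\big)\,g(p)\,\Big(\theta+\kappa(p)\sum_kc_k(p)\,\vartheta_k\Big).
\]
For bounded $c_{k,j}$ we have
\begin{equation}\label{eq:disc}
\omega=g\theta+O(\tau N|b|^{N-1})\,\theta\quad\text{over }\Delta.
\end{equation}
On the $j$th sheet, the Cauchy estimates show that $v$, $\kappa g$ and $c_k$ differ by $O(\tau)$ from their values at $p_j$, and $g\theta=O(1)\,da$. Moreover $T(s+v(p_j))\,\kappa(p_j)g(p_j)=\nu(s)$. Hence along the stem and the arcs of this sheet,
\begin{equation}\label{eq:sheet}
\omega=\sum_{e,i}c_{e,i,j}\,\nu(s_i)\,\vartheta^0_{e,i}+\text{a form whose modulus has integral }O(\tau).
\end{equation}

We require that, in every sheet, the integral of $\omega$ from centre to centre along each arc be the difference of the corresponding vertices. This is an affine system for $(c_{k,j})$. By \eqref{eq:sheet}, its matrix is within $O(\tau)$, in the $\ell^\infty$ operator norm, of a block diagonal matrix with blocks $(\nu(s_1),\dots,\nu(s_n))$. For small $\tau$ it has a unique solution. This solution is $c_{k,j}=c^0_k+O(\tau)$ and depends holomorphically on $\xi$. All periods of $\omega$ in the sheets now vanish.

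By \eqref{eq:disc}, the periods of $\omega$ on the basis of cycles of $U$ differ from those of $A_\xi\phi$ by $O(1/N)$, uniformly in $\xi$. So for some $\xi=O(1/N)$ they equal those of $\phi$. Then $\pi\omega$ has a primitive $Y$ on $\Sigma$, which we normalize to agree with $X$ at a fixed point.

Integrate \eqref{eq:g2} and \eqref{eq:disc} along radii, and \eqref{eq:sheet} along the sheets. The terms with a factor $O(1/N)$ contribute $O(N^{-1}\log N)$. Extend $P$ continuously to $\Sigma_0$. Off $\Delta$, the form $\omega$ is bounded in the metric of $\Sigma_0$, independently of $N$. We may therefore fix $\tau$, and then $\Sigma_0$, so that for all large $N$
\begin{equation}\label{eq:Y}
|Y(p,\zeta)-X_N(p)-P(\zeta)|\le C\eps\quad\text{on }\Sigma,
\end{equation}
with $C$ independent of $\eps$.

\smallskip
\emph{Step 3: the map into $\Sigma$.} Put
\[
\psi_0=(a|_\Delta)^{-1}\circ b^N\colon U\to\Delta,\qquad D=X-X_N,\qquad Q=\{|b^N|\le1-\delta\}.
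\]
Let $\eta>0$ be small in terms of $\Sigma_0$ and $\eps$. By (O3), a bounded function with Lipschitz constant $O(N)$ has oscillation $O(\sqrt\delta)$ off $\mathring Q$. Choose $\delta$ so that this is less than $\eta$ for the functions used below. Then take $N$ so large that $|D|\le\eta$ on $Q$ and $\osc D\le\eta$ off $\mathring Q$. This is possible because $X$ is VO and $X_N$ has Lipschitz constant $o(N)$. Let $t$ and $u_1\colon U\to\Gamma$ be given by Lemma \ref{lem:tree}, with $o=0$.

Each component of $\{\rho_D(\cdot,Q)>t/8\}$ has diameter $O(\delta/N)$. Otherwise it would contain a path in $U\setminus Q$ whose angular extent is at least the width of that collar. Brownian motion from the point of $bQ$ at the middle angle would hit this path with a probability bounded below by an absolute constant. This contradicts $\osc D\le\eta$.

On each such component we may therefore choose a branch of $\log\psi_0$ with imaginary part at most $4$ in modulus. Define $u\colon U\to S$ by $u=\psi_0$ where $\rho_D(\cdot,Q)\le t/4$, and $u=u_1$ where $\rho_D(\cdot,Q)\ge t/2$. In between, let $u$ follow $\exp((1-\sigma)\log\psi_0+\sigma\log2)$, $0\le\sigma\le1$, and then the stem. The map $u$ is Lipschitz for $\rho_{(D,\psi_0)}$, uniformly in $N$ and $\delta$, and $|P\circ u-D|\le C\eps$. Moreover $a(u)/b^N$ has a uniformly bounded continuous logarithm, equal to $0$ where $\rho_D(\cdot,Q)\le t/4$.

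Let $q$ be a fixed holomorphic function on $\wh U$ whose zeros are the critical points of $b$, with orders equal to the local degrees of $b$. Consider
\[
F=\frac{u-\psi_0}{q\,b^N}\colon U\to\C^3,
\]
which is $0$ on $Q$. Off $Q$, the factor $1/(qb^N)$ is the restriction of a bounded function with Lipschitz constant $O(N)$. So $F$ is VO, and $\osc F=O(\eta)$ on $U$ by (O1). Lemma \ref{lem:nehari}(b) gives a holomorphic VO map $h=F+O(\eta)$. Set
\[
\zeta=\Pi(\psi_0+q\,b^Nh)\colon U\to\Sigma_0 .
\]
Then $\zeta=u+O(\eta)$, and $\zeta=\psi_0+O(\eta|qb^N|)$ on $Q$. Consequently $a(\zeta)=b^Ne^H$, where $H$ is holomorphic, uniformly bounded and divisible by $q$.

The equation $b(\sigma(p))=b(p)e^{H(p)/N}$ has a holomorphic solution $\sigma\colon U\to U_N$ with $\dist(\sigma(p),p)=O(1/N)$. Away from the critical points of $b$ this is local inversion. Near a critical point, write $b=b_0+w^k$. Since $H$ is divisible by $w^k$, the equation reads $\sigma^k=w^k(1+O(1/N))$, and we take a $k$th root.

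Put $\psi=(\sigma,\zeta)\colon U\to\Sigma$. By \eqref{eq:Y},
\[
|Y\circ\psi-X|\le|X_N\circ\sigma-X_N|+|P\circ\zeta-D|+C\eps\le C'\eps .
\]
Near $bU$ we have $|a(\zeta)|\ge1/2$, and $\Sigma\to\Sigma_0$ is an unbranched covering over $\{|a|\ge1/4\}$. As $\zeta$ is VO, so is $\psi$. Finally, each such point $\zeta$ is joined to $b\Sigma_0$ within $\{|a|\ge1/4\}$ by a path of bounded length on which $P$ varies by at most $\eps$. Along its lift, $p$ moves by $O(1/N)$. Thus \eqref{eq:Y} gives condition (ii) of Definition \ref{def:model}.
\end{proof}

\section{Carleman approximation by minimal surfaces}\label{sec:carleman}

The induction on an unbounded set needs a Mergelyan theorem that tolerates data which are only close to minimal, and that keeps the resulting errors local.

\begin{proposition}\label{pr:mergelyan}
Let $K\subset\Rcal$ be Runge and let $X\colon K\to V$ be continuous. For each component $U$ of $\mathring K$, let $X_U\colon\overline U\to V$ be continuous and minimal on $U$, and put $e_U=\sup_U|X_U-X|$. Given $\eps>0$ and a compact $M\supset K$, there is a nonconstant minimal map $\wt X$ near $M$, an immersion if $n\ge4$, such that
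\[
|\wt X(p)-X(p)|<\eps+\sup\{e_U:\dist(p,U)<\eps\},\qquad p\in K,
\]
where $\sup\emptyset=0$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:runge} it suffices to find a minimal map near $K$, and we may allow $C\eps$ in place of the first term. We may assume that $M$ is a smoothly bounded Runge domain with $K\subset\mathring M$. Let $\beta$ be its first Betti number, and extend $X$ continuously to $M$.

\smallskip
\emph{The target.} By (O3), all but finitely many components $U$ are discs on which Lemma \ref{lem:small} gives an $\eps$-model of $X$, always on the same surface. For each remaining component, Proposition \ref{pr:model} gives an $\eps$-model of $X_U$. Let $(\Sigma,Y)$ be the disjoint union of these finitely many surfaces. Every component $U$ thus comes with a map $\psi_U\colon U\to\Sigma$ such that $|Y\circ\psi_U-X|\le e_U+\eps$.

Take a grid $(\Gamma,P)$ of mesh $\eps$ and radius larger than $\sup|X|$ and $\sup|Y|$. Join each point of a sufficiently dense finite subset of $b\Sigma$, by an arc, to the disc of a vertex that is within $\eps$ of its $Y$-value. Call the union $S$, and realize it in an open Riemann surface $\Sigma'$. By Lemma \ref{lem:runge} there is a minimal map near $S$, again called $Y$, that is close to the old $Y$ on $\Sigma$ and to $P$ on $\Gamma$, and varies by at most $C\eps$ on the new arcs. Definition \ref{def:model}(ii) now gives the following.
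\begin{itemize}
\item[$(*)$] For $p\in U$ outside a compact subset of $U$, the point $q=\psi_U(p)$ is joined to any $q'\in\Gamma$ by a path in $S$ whose $Y$-image has diameter at most $|Y(q)-Y(q')|+C\eps$.
\end{itemize}

Triangulate $M$ finely, and remove from each triangle an interior point not in $bK$. Project from these points to the $1$-skeleton. Send each vertex of the triangulation to a disc of $\Gamma$ whose vertex is within $\eps$ of the value of $X$, and send the edges to the corresponding arcs. After a modification near the removed points, we obtain a continuous $\Psi_1\colon M\to\C^3$ such that
\[
\Psi_1\in\Gamma\quad\text{and}\quad|Y\circ\Psi_1-X|\le C\eps
\]
outside a compact set $Z$ disjoint from $bK$.

\smallskip
\emph{The cores.} Fix $t>0$ small in terms of $S$, $Y$, $\eps$ and $\beta$. Then fix $\eta>0$ much smaller. Let $\iota\colon\Rcal\to\C^3$ be an embedding. By (O3) there are finitely many components $U_1,\dots,U_k$, with connected smoothly bounded compact domains $Q_i\subset U_i$, such that:
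\begin{itemize}
\item $Z\cap K\subset\bigcup\mathring Q_i$;
\item $\osc(X,\Psi_1,\iota)<\eta$ on $\mathring K\setminus\bigcup\mathring Q_i$;
\item $\osc\psi_{U_i}<\eta$ and $(*)$ hold on $U_i\setminus\mathring Q_i$.
\end{itemize}
No constant below depends on $k$. Define $(\psi,\chi_0)\colon\mathring K\to\C^3\times\C$ to be $(\psi_{U_i},i)$ on $U_i$, and $0$ on the other components. Lemma \ref{lem:average} gives a continuous map $(g,\chi)$, which we extend to $M$, such that $(g,\chi)-(\psi,\chi_0)$ has modulus less than $\eta$ on $\bigcup Q_i$ and oscillation less than $\eta$ on $\mathring K$. Put
\[
\varphi=(g,\chi,X,\Psi_1,\iota).
\]
Then $\osc\varphi\le3\eta$ on $\mathring K\setminus\bigcup\mathring Q_i$.

Let $W\subset M$ be the interior of a thin smoothly bounded Runge neighbourhood of $K$ that misses $Z\setminus K$. Its first Betti number is at most $\beta$. If $W$ is thin enough, every point of $W\setminus\mathring K$ is joined to $bW$ by a short path on which $\varphi$ has diameter less than $t/8$. From a point of $\mathring K\setminus\bigcup Q_i$ we can first follow a suitable Brownian path to $bK$. So every point of $W\setminus\bigcup Q_i$ is the origin of a divergent path in $W$ on which $\varphi$ has diameter less than $t/4$.

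Let $\rho_i=\rho_\varphi(\cdot,Q_i)$, computed in $W$. The sets $\{\rho_i<2t\}$ are disjoint, because $|\chi-i|<1/2$ on the $i$th one. They lie within distance $\eps$ of $U_i$, because $\varphi$ contains $\iota$. By Lemma \ref{lem:band}, for each component $\Omega$ of $\{t/2<\rho_i<2t\}$ there is a point $p_\Omega\in bQ_i$ with
\[
|\varphi-\varphi(p_\Omega)|\le(10\beta+12)t\quad\text{on }\Omega.
\]

\smallskip
\emph{The map.} Fix a finite $t$-dense subset of $S$. For each pair of its points, fix a Lipschitz path in $S$ between them that minimizes the diameter of the $Y$-image up to an error $\eps$. For each $\Omega$, choose points $q,q'$ of this finite set within $t$ of $\psi(p_\Omega)$ and $\Psi_1(p_\Omega)$. By $(*)$, along the chosen path from $q$ to $q'$ the map $Y$ stays within $e_{U_i}+C\eps$ of $X(p_\Omega)$.

Define $u\colon W\to\C^3$ by $u=g$ where some $\rho_i\le3t/4$, and $u=\Psi_1$ where all $\rho_i\ge3t/2$. On $\Omega$, as $\rho_i(p)$ increases from $3t/4$ to $3t/2$, let $u(p)$ move linearly from $g(p)$ to $q$, then along the chosen path, then linearly from $q'$ to $\Psi_1(p)$.

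The values of $u$ lie within $C(\beta+1)t$ of $S$. By the choice of $t$,
\[
|Y\circ\Pi\circ u-X|\le C\eps+e_{U_i}\quad\text{on }\{\rho_i<2t\},
\]
and the left side is at most $C\eps$ elsewhere. Only finitely many paths are used, so $u$ is Lipschitz for $\rho_\varphi$ with a constant independent of $\eta$ and $k$. Hence $\osc(u-\psi)=O(\eta)$ on $\mathring K\setminus\bigcup\mathring Q_i$. On $Q_i$ we have $|u-\psi|=|g-\psi|<\eta$, so by (O1) the same bound holds on all of $\mathring K$.

Lemma \ref{lem:nehari}(a) gives $h$ holomorphic near $K$ with $h=u+O(\eta)$ on $K$. For $\eta$ small, the minimal map $Y\circ\Pi\circ h$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}, {\rm (c)$\Rightarrow$(a)}]
Choose a compact exhaustion $\emptyset=K_0\Subset K_1\Subset\cdots$ such that $E\cup K_l$ has no holes, and every component of $\mathring E$ that meets $K_l$ lies in $K_{l+1}$. The first condition is achieved by filling in holes, using (H1) and (H2), and the second by (G). Choose $\eps_j>0$ with $\eps_{j+1}\le\eps_j/2$ and $5\eps_j\le\eps$ on $E\cap K_{5j+5}$.

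We construct minimal maps $X_j$ near $K_{5j+5}$ with
\begin{equation}\label{eq:ind}
|X_j-X|<\eps_j\quad\text{on }E\cap(K_{5j+5}\setminus K_{5j}).
\end{equation}
To get $X_0$, apply Proposition \ref{pr:mergelyan} with $X_U=X$ on the intersection of $E$ with a Runge set containing $K_5$.

Suppose that $X_j$ is given, and put $l=5j$. Let $M\supset K_{l+10}$ be Runge. Then $L=(E\cup K_l)\cap M$ is Runge. Take a continuous $\chi\colon\Rcal\to[0,1]$ that is $1$ on $K_{l+2}$ and $0$ outside $K_{l+3}$, and put
\[
X'=\chi X_j+(1-\chi)X\quad\text{on }L.
\]
Let $U$ be a component of $\mathring L$. Suppose first that $U$ meets $K_{l+1}$. Each component of $U\setminus K_l$ lies in $\mathring E$ and meets $K_{l+1}$, so $U\subset K_{l+2}$. We take $X_U=X_j$, and then $e_U=0$. If $U$ does not meet $K_{l+1}$, then $U\subset\mathring E$ and we take $X_U=X$. In this case $e_U\le\eps_j$, and $e_U=0$ unless $U\subset K_{l+4}$.

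For any sufficiently small $\delta_j\in(0,\eps_{j+1})$, Proposition \ref{pr:mergelyan} applied to $X'$ gives $X_{j+1}$ near $M$ such that
\begin{itemize}
\item $|X_{j+1}-X_j|<\delta_j$ on $K_l$;
\item $|X_{j+1}-X|<3\eps_j$ on $E\cap(K_{l+5}\setminus K_l)$;
\item $|X_{j+1}-X|<\delta_j$ on $E\cap(K_{l+10}\setminus K_{l+5})$.
\end{itemize}
The last estimate gives \eqref{eq:ind} for $j+1$. The sequence converges locally uniformly to a minimal map $\wt X$, and $|\wt X-X|\le4\eps_j<\eps$ on $E\cap(K_{5j+5}\setminus K_{5j})$. Each $X_j$ is nonconstant, and is an immersion if $n\ge4$. If the $\delta_j$ decrease fast enough, the Cauchy estimates show that $\wt X$ inherits these properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:semi}]
In this proof, ``immersion'' means an immersion of the type in question. We use the compact case of \cite[Theorems 3.2 and 6.1]{CC}: a continuous map on an admissible Runge set that is an immersion near its domains is a uniform limit of global immersions.

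First let $E=K$ be compact. Choose a smoothly bounded compact neighbourhood $B$ of $H$ on which the given immersion is defined and agrees with $X$. Take a fine triangulation in which $B$ is a subcomplex. Every other triangle has an interior point outside $K$. Projecting from these points gives a continuous map $r$ from $K\cup B$ to the union $S$ of $B$ and finitely many edges. This map is the identity on $B$ and moves points arbitrarily little. After $B$ and the vertices are thickened slightly, $S$ is admissible and Runge in a regular neighbourhood $\Sigma$ of itself. So there is an immersion $Y$ of $\Sigma$ with $Y\circ r$ close to $X$ on $K$.

Since $\mathring K\subset H$, the map $r$ is holomorphic on $\mathring K$. Patch local approximants of $r$ as in Lemma \ref{lem:nehari}(a), using the identity near $H$. We obtain a holomorphic map $\Psi$ from a neighbourhood of $K$ to $\Sigma$ that is close to $r$ on $K$ and on a fixed neighbourhood of $H$. It has no critical points near $H$, and after a small perturbation it has only finitely many near $K$. Precompose $\Psi$ with the flow of a nonvanishing holomorphic vector field for a suitable small complex time. Since $K\setminus H$ is nowhere dense, this moves the critical points off $K$. Then $Y\circ\Psi$ is an immersion near $K$, and \cite{CC} approximates it by global ones.

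For general $E$, repeat the preceding induction. Choose the exhaustion so that the pieces of $H$ that meet $K_l$ lie in $\mathring K_{l+1}$. Take $\chi=1$ near $K_{l+1}$ and the pieces that meet it, and $\chi=0$ near the other pieces and outside $K_{l+3}$. The compact case then applies to $X'$ on $L$, with $K_l\cup(H\cap M)$ in place of $H$.
\end{proof}

\section{Necessity of the conditions}\label{sec:necessity}

The mechanism behind Theorem \ref{th:rigid} is as follows. If $f$ and $f+h$ are null, $f$ is very large and $h$ is bounded, then $h$ is almost orthogonal to $f$. In this section the dot denotes the standard bilinear form on $\C^n$.

\begin{proof}[Proof of Theorem \ref{th:rigid}]
There are a compact set $K$ and components $U_j$ of $\mathring E$, not necessarily distinct, that meet $K$ and contain disjoint closed coordinate discs $D_j$ tending to infinity. Let $D_j'\subset D_j$ be the concentric disc of half the radius. Choose a connected open set $B\Subset\Rcal\setminus\{p_0\}$ containing $K\cap E$, and a closed disc $D_0\subset B$. The open set $B\cup U_j$ is connected. By normal families and the identity theorem, there is $\eps_j>0$ such that every harmonic map $u$ on $B\cup U_j$ satisfies
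\begin{equation}\label{eq:propagate}
|u|\le j\ \text{ and }\ |\partial u|\le\eps_j\text{ on }D_j'\quad\Longrightarrow\quad|du|\le1/j\text{ on }D_0.
\end{equation}

Let $\nu_1,\dots,\nu_n$ be a basis of null vectors. Choose disjoint finite $\delta_j$-dense subsets $Z_{j,1},\dots,Z_{j,n}$ of $D_j'$, and large numbers $R_j$. By \cite[Theorem 1.3]{AC}, an immersed null curve on an open Riemann surface can have prescribed $1$-jets on a closed discrete set. So there is one, $F\colon\Rcal\setminus\{p_0\}\to\C^n$, with $F'=R_j\nu_i$ on $Z_{j,i}$ and with $\Re F$ unbounded near $p_0$.

Suppose that $\wt X$ is conformal and harmonic on $\Rcal$, and that $u=\wt X-\Re F$ is bounded on $E$. For large $j$ we have $|u|\le j$ on $B\cup U_j$. In the coordinate $w$ of $D_j$, the holomorphic map $h=2\,\partial u/\partial w$ satisfies $|h|+|h'|\le Cj$ on $D_j'$. Both $F'$ and $F'+h$ are null, so
\[
2R_j\,\nu_i\cdot h=-h\cdot h\quad\text{on }Z_{j,i}.
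\]
It follows that $|h|\le C(j^2/R_j+j\delta_j)$ on $D_j'$. We choose $\delta_j$ and $R_j$ at the outset so that this is at most $\eps_j$. By \eqref{eq:propagate}, $du=0$ on $D_0$. Then $u$ is constant on $\Rcal\setminus\{p_0\}$, which contradicts the unboundedness of $\Re F$ near $p_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}, {\rm (a)$\Rightarrow$(b)$\Rightarrow$(c)}]
The first implication is trivial. Assume (b). All test maps below are null curves or their real parts, so it suffices to treat $V=\R^n$. Condition (G) follows from Theorem \ref{th:rigid}.

Fix a null vector $e\ne0$. Let $\Omega\Subset\Rcal$ be a domain, let $q\in\Omega$, and let $\wh h$ be the generalized solution of the Dirichlet problem for a continuous function $h$ on $b\Omega$. Suppose that $\wt X$ is conformal and harmonic on $\Rcal$, and that $|\wt X-\Re(he)|\le A$ on $b\Omega$. Then
\[
2\,\partial\wt X(q)=\partial\wh h(q)\,e+\overline{\dbar\wh h(q)}\;\overline e+O(A).
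\]
This vector is null and $e\cdot\overline e\neq0$. Hence
\begin{equation}\label{eq:min}
\min\{|\partial\wh h(q)|,|\dbar\wh h(q)|\}\le C(\Omega,q)\,A.
\end{equation}

Let $p\in\Omega$, and let $k$ be holomorphic on $\Rcal$ with $p$ as its only zero. For $h=1/k$, the function $\wh h$ is not holomorphic, since otherwise $k\wh h\equiv1$ in $\Omega$. So $\dbar\wh h(q)\ne0$ at points $q$ arbitrarily close to $p$. Adding a global holomorphic function to $h$ does not change $\dbar\wh h$. We may therefore scale $h$ and apply Runge's theorem to make the left side of \eqref{eq:min} as large as we like. If a Runge set $Q\not\ni p$ is given and $q\notin Q$, we can at the same time make $h$ as small as we like on $Q$.

If $\Omega$ is a hole of $E$, this shows that some $\Re(he)$ cannot be approximated within $1$ on $E$. Thus (H1) holds.

Suppose that (H2) fails for $K$. Then there are holes $\Omega_j$ of $E\cup K$, points $p_j\in\Omega_j$, and an exhaustion by Runge sets $Q_j$, such that $p_j\notin Q_j\supset K\cup\bigcup_{i<j}\overline\Omega_i$. Choose successively points $q_j\in\Omega_j$ and functions $h_j$ as above, with a pole only at $p_j$ and very small on $Q_j$. We can arrange that, for the meromorphic function $h=\sum h_j$, the left side of \eqref{eq:min} on $\Omega_j$ exceeds $j\,C(\Omega_j,q_j)$ for every $j$. If $\wt X$ approximated $\Re(he)$ uniformly on $E$, the difference would be bounded on $E\cup K$, which contains every $b\Omega_j$. This contradicts \eqref{eq:min}.
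\end{proof}

\section{Examples and applications}

Compact sets satisfy (H2) and (G), so Theorem \ref{th:main} contains the following.

\begin{corollary}[Mergelyan theorem]\label{co:mergelyan}
A compact set $K\subset\Rcal$ has no holes if and only if every continuous map $K\to\R^n$ that is conformal and harmonic on $\mathring K$ is a uniform limit of conformal harmonic maps $\Rcal\to\R^n$. For $n\ge4$ the latter can be taken to be immersions. The same holds for null curves.
\end{corollary}

Theorems \ref{th:main} and \ref{th:semi} together settle the case of empty interior for immersions in every dimension.

\begin{corollary}
Let $E\subset\Rcal$ be closed and nowhere dense, and let $n\ge3$. Every continuous map $E\to\R^n$ can be approximated in the Carleman sense by conformal minimal immersions $\Rcal\to\R^n$ if and only if $E$ satisfies {\rm (H1)} and {\rm (H2)}.
\end{corollary}

\begin{example}
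The chain of tangent discs $E=\bigcup_{k\in\mathbb Z}\{|w-k|\le1/2\}\subset\C$ is neither admissible nor semi-admissible, but Theorem \ref{th:main}(a) holds on it. Now add to $E$ a strip $\{|\Im w|\le\delta\}$, however thin. Holomorphic functions can still be approximated uniformly on the union, by Arakelian's theorem. By Theorem \ref{th:rigid}, however, some conformal minimal immersion of a neighbourhood of the union into $\R^3$ is at infinite uniform distance from every conformal harmonic map $\C\to\R^3$.
\end{example}

\end{document}
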